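# Exact Return Maps and Synchrony from Strange Attractors via Laplacian Eigenmaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oscillatory signal can be cut into cycles, and each cycle replaced by one number obtained from a graph Laplacian. This reduced series has been reported to share the chaotic invariants of the Poincaré section, but the convergence theory of such embeddings does not reach strange attractors. We determine the embedding for oscillators whose unstable dynamics is an expanding circle map, including strongly dissipative Smale–Williams solenoids. The reduced series follows a one-dimensional return map conjugate to the true one, with a uniform error bound. The conjugacy is governed by a Gibbs measure and is typically singular, so that the Lyapunov exponent is too large and the correlation dimension too small. We compute both, and show that exactly one density normalization, $\alpha=3/2$, preserves them. A small bandwidth also delays the series, which can hide perfect synchrony. Comparing runs of cycles removes the delay. It gives a polynomially small error at fixed measurement noise, and a synchrony index whose limit is free of noise.

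---

Many physical and physiological signals oscillate at a steady frequency while their waveform changes from cycle to cycle. Zhang *et al.* [1] proposed to summarize each cycle by a Laplacian eigenmap [2]. From simulations of the Rössler system they concluded that the resulting series $c(i)$ has the Lyapunov exponent and correlation dimension of the Poincaré section, resists noise, and reveals synchrony. Later guarantees for this kind of method place the cycles on a smooth wave-shape manifold [3]. Spectral convergence is known for manifolds carrying a density [4–6] and for Ricci limit spaces [7]. Circular order can be recovered for Toeplitz similarities and smooth closed curves [8,9]. Chaotic cycles instead lie on a fractal and follow a singular measure. For the Sierpinski gasket, convergence has been studied numerically and conjectured [10]. Leafwise Laplacians have been constructed on hyperbolic attractors [11], but not as limits of data graphs. Delay kernels have been used to extract the most stable Lyapunov direction [12] and Koopman eigenfunctions [13].

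In this paper we identify what $c(i)$ measures on a class of strange attractors. To our knowledge this is the first small-bandwidth description of a Laplacian eigenmap on such a set. It proves the topological part of the claim in [1] for this class, shows that the equality of invariants typically fails, and supplies a method for which it holds. The weights need only be known up to bounded factors, so noise that changes many edges is allowed.

## I. THEORY

### A. Reconstructing the Return Map by Spectral Embedding

We assume that cycle $i$ has a hidden phase $\theta_i\in\mathbb T=\mathbb R/\mathbb Z$, with $\theta_{i+1}=g(\theta_i)$. The unknown map $g$ is $C^{1+\gamma}$, has degree $d\ge2$, fixes $0$, and satisfies $g'>1$. Such dynamics arises in alternately excited van der Pol oscillators [14]. Put $g_+=\max g'$ and $J_n=(g^n)'$. The points of $g^{-n}(0)$ cut $\mathbb T$ into $d^n$ *cylinders* $Z$ of order $n$. We write $\lesssim$ and $\asymp$ for bounds up to constants independent of $n$, the bandwidth and the record.

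We use the following standard facts [15].

- $J_n$ varies by a bounded factor on any arc whose image under $g^n$ has length at most 2.
- For each real $t$ there are a pressure $P(t)$ and a nonatomic probability measure $\nu_t$ such that, whenever $g$ is injective on $I$ and $Z$ has order $n$,
$$\nu_t(gI)=e^{P(t)}\int_I (g')^{-t}d\nu_t,\qquad \nu_t(Z)\asymp J_n^{\,t}e^{-nP(t)}. \tag{1}$$
The measure $\nu_{-1}$ is Lebesgue measure, $P(-1)=0$ and $P(0)=\log d$.
- There is an invariant probability $\mu$ with positive continuous density. Its Lyapunov exponent is $\chi=\int\log g'\,d\mu=P'(-1)$. For some $\kappa<1$,
$$|\mathrm{Cov}_\mu(\varphi,\psi\circ g^k)|\lesssim\kappa^k\|\varphi\|_{C^\gamma}\|\psi\|_{L^1}. \tag{2}$$
- $P$ is convex. It is strictly convex unless all periodic orbits have the same Lyapunov exponent, in which case we call $g$ *degenerate*.

The orbit is stationary with law $\mu$. Let $|\theta-\theta'|_n$ be the least length, counted with winding, of the image under $g^n$ of an arc joining $\theta$ to $\theta'$. Fix $B\ge1$. A symmetric matrix $W\in[0,1]^{N\times N}$ is *$(n,\delta)$-local* if
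$$W_{ij}\ge 1/B\ \text{ when }|\theta_i-\theta_j|_n\le\delta/B,\qquad W_{ij}=0\ \text{ when }|\theta_i-\theta_j|_n>B\delta .$$
Section II verifies this property for graphs built from observed cycles.

We use the density normalization of Coifman and Lafon [4]:
$$q_i=\sum_jW_{ij},\qquad A_{ij}=\frac{W_{ij}}{(q_iq_j)^\alpha},\qquad D_{ii}=\sum_jA_{ij}.$$
The method of [1] has $\alpha=0$. Let $\mathbf y_k$ be $D$-orthonormal solutions of $(D-A)\mathbf y_k=\lambda_kD\mathbf y_k$, with $0=\lambda_1\le\lambda_2\le\cdots$. Since the phase is circular, the reduced series is the angle
$$c(i)=\frac1{2\pi}\arg\big(\mathbf y_2(i)+\mathrm i\,\mathbf y_3(i)\big).$$
Throughout we put
$$t=2-2\alpha,\qquad S(\theta)=\nu_t([0,\theta]),\qquad \eta=\max_{Z\text{ of order }n}\nu_t(Z).$$
By (1), each cylinder passes at least a fixed fraction of its mass to each of its $d$ children. Hence $\eta$ decays exponentially in $n$.

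**Theorem 1.** *There are $C$ and $n_0$, depending only on $g,\alpha,B$, such that the following holds for $n\ge n_0$ and $0<\delta\le1$, with probability at least $1-Cg_+^{3n}/(N\delta^3)$. For every $(n,\delta)$-local $W$ there is a homeomorphism $h$ of $\mathbb T$ with*
$$\max_i|c(i)-h(\theta_i)|\le C\eta,\qquad C^{-1}\nu_t(I)\le|h(I)|\le C\nu_t(I)\ \text{ for all arcs }I. \tag{3}$$
*Moreover, $\lambda_2\asymp\lambda_3\asymp\delta^2e^{-n[P(t)+P(-t)]}$.*

The proof reduces the graph to a vibrating string. It borrows the level-set currents of electrical network theory [16], harmonic circular coordinates [17], and Sturm's oscillation argument. Strings with Gibbs masses are studied in [18].

*Step 1: a ring of resistors.* Let $Q=\lceil2B/\delta\rceil$. Cut each cylinder into $Q$ cells whose images under $g^n$ have length $1/Q$, and number the cells $I_a$ cyclically. Then $|I_a|\asymp\delta/J_n$. Let $V_a=\{i:\theta_i\in I_a\}$ and $N_a=|V_a|$.

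Squeeze the indicator of $I_a$ between two bumps with values in $[0,1]$, integrals $\asymp|I_a|$ and Lipschitz constants $\lesssim1/|I_a|$. By (2), the sum of either bump along the orbit has variance $\lesssim N$. There are $\lesssim g_+^n/\delta$ cells, each of length $\gtrsim\delta g_+^{-n}$. Chebyshev's inequality and a union bound give $N_a\asymp N|I_a|$ for all $a$, with the stated probability. The rest of the proof is deterministic.

Points in equal or adjacent cells are joined with weight at least $1/B$. No edge spans more than $R=\lceil3B^2\rceil+1$ cells. Hence $q_i\asymp N_a$ on $V_a$.

Give each cell of a cylinder $Z$ the resistance $r_a=\nu_t(Z)/Q$, so that $\sum_ar_a=1$. Neighboring cells have comparable $r_a$ and $N_a$. By (1), $r_aN_a^t$ is independent of $a$ up to a bounded factor. After multiplying $A$ by a scalar, we therefore have, for $i\in V_a$,
$$A_{ij}\lesssim\frac1{r_aN_a^2},\qquad\text{with }\asymp\text{ if }j\in V_{a-1}\cup V_a\cup V_{a+1}. \tag{4}$$
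Thus $D_{ii}\asymp1/(r_aN_a)$. Define the volume $v=\sum_iD_{ii}$ and the masses $m_i=D_{ii}/v$. Then (1) gives
$$v\asymp\sum_a r_a^{-1}\asymp\delta^{-2}e^{n[P(t)+P(-t)]},\qquad\sum_{\theta_i\in Z}m_i\asymp\nu_{-t}(Z). \tag{5}$$
For large $n$, the graph lifts uniquely to a periodic graph over $\mathbb R$.

*Step 2: a Lipschitz bound.* Let $f$ be a function on the graph, or a function on its lift with periodic increments. Suppose that $D^{-1}Af=(1-\lambda)f$ with $0\le\lambda\le1/2$, and that
$$\sum_{f_i<s<f_j}A_{ij}(f_j-f_i)\le\Phi_f\quad\text{for almost every }s. \tag{6}$$
Let $\omega_a$ be the oscillation of $f$ over the cells $a-R,\dots,a+R$. We claim that
$$\omega_a\lesssim\Phi_f\,r_a. \tag{7}$$

Integrate (6) in $s$. Any set of edges whose endpoint values lie in an interval of length $\omega$ then has energy
$$\sum A_{ij}(f_i-f_j)^2\le\Phi_f\,\omega. \tag{8}$$
In particular, $e_a:=\sum_{i\in V_a}\sum_jA_{ij}(f_i-f_j)^2\le2\Phi_f\omega_a$.

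Let $\bar f_a$ be the mean of $f$ on $V_a$. By the lower bound in (4), both $|\bar f_a-\bar f_{a+1}|$ and the mean of $|f-\bar f_a|$ on $V_a$ are $\lesssim(r_ae_a)^{1/2}$. Since $A_{ij}/D_{ii}\lesssim1/N_a$, it follows that
$$|(D^{-1}Af)_i-\bar f_a|\lesssim\sum_{|k-a|\le R}(r_ke_k)^{1/2},\qquad i\in V_a.$$
Taking differences and using $1-\lambda\ge1/2$ gives
$$\omega_a\lesssim\sum_{|k-a|\le2R}(r_k\Phi_f\omega_k)^{1/2}.$$
The finite number $X=\max_a\omega_a/r_a$ thus satisfies $X\lesssim(\Phi_fX)^{1/2}$, which proves (7).

*Step 3: the harmonic coordinate.* On the lift, let $u$ minimize the energy per period among functions that increase by 1 over each period. Then $\sum_jA_{ij}(u_j-u_i)=0$.

Take any vertex set containing everything far to the left and nothing far to the right. By harmonicity, the current across its boundary is a number $\Phi$ that does not depend on the set. Applying this to $\{u<s\}$ gives
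$$\sum_{u_i<s<u_j}A_{ij}(u_j-u_i)=\Phi>0 \tag{9}$$
whenever $s$ is not a value of $u$. Hence (7) and (8) hold for $u$, with $\Phi_u=\Phi$.

The same current crosses the cut between cells $k$ and $k+1$. The edges crossing this cut have total weight $\lesssim1/r_k$. By Cauchy–Schwarz, their energy is $\gtrsim\Phi^2r_k$. Each edge crosses at most $R$ cuts. Summing over $a\le k\le b$ and using (8) shows that the oscillation of $u$ over the cells $a-R,\dots,b+R$ is $\gtrsim\Phi\sum_{k=a}^br_k$.

The maximum of $u$ over all cells up to $b+R$ is attained in one of the cells $b,\dots,b+R$. Indeed, a maximum in an earlier cell propagates to the next cell by harmonicity. Similarly, the minimum over all cells from $a-R$ onward is attained in $a-R,\dots,a$. Combining this with (7), for $i\in V_a$ and $j\in V_b$,
$$C^{-1}\Phi\sum_{k=a}^br_k-C\Phi(r_a+r_b)\le u_j-u_i\le C\Phi\sum_{k=a}^br_k. \tag{10}$$
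Taking $j$ to be a translate of $i$ by many periods gives $\Phi\asymp1$.

The sum in (10) equals $S(\theta_j)-S(\theta_i)+O(\eta)$. Choose a periodic sequence of sample points with $S$-spacings between $K\eta$ and $3K\eta$, where $K$ is a large constant. Interpolate $u$ between them linearly in $S$. By (10), this defines a circle homeomorphism $U$ with
$$|U(I)|\asymp\nu_t(I)\ \text{ for all arcs }I,\qquad|u_i-U(\theta_i)|\lesssim\eta. \tag{11}$$

*Step 4: reduction to a string.* If the theorem were false, there would be a sequence of counterexamples with $n\to\infty$ and $C\to\infty$. It suffices to prove its conclusions, with fixed constants, along a subsequence of any such sequence.

By (11), we may assume that $U$ converges uniformly to a homeomorphism. By (5), we may also assume that $\sum_im_i\delta_{u_i}$ converges weakly to a nonatomic measure $m$ of full support on $\mathbb T$.

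Let $0=\Lambda_1^\infty<\Lambda_2^\infty\le\Lambda_3^\infty\le\cdots$ be the min–max values of $\int F'^2ds/\int F^2dm$ on $H^1(\mathbb T)$. Since $H^1(\mathbb T)$ embeds compactly in $C(\mathbb T)$, they are the eigenvalues of
$$F''=-\Lambda F\,m. \tag{12}$$
Its solutions are $C^1$, because $m$ has no atoms.

For $F\in H^1(\mathbb T)$, Cauchy–Schwarz on each edge and (9) give
$$\sum_{\text{edges}}A_{ij}\big(F(u_i)-F(u_j)\big)^2\le\Phi\int_{\mathbb T}F'^2ds .$$
Put $\Lambda_k=\lambda_kv/\Phi$. Testing with the first three eigenfunctions of (12) yields $\limsup\Lambda_3\le\Lambda_3^\infty$. In particular, $\lambda_3\to0$.

Let $y$ be $\mathbf y_2$ or $\mathbf y_3$, rescaled so that $\sum_im_iy_i^2=1$, with eigenvalue $\lambda=\Phi\Lambda/v$. This common rescaling does not change $c(i)$. Summing the eigenvalue equation over $\{y>s\}$ shows that the left side of (6) equals
$$\lambda\sum_{y_j>s}D_{jj}y_j\le\lambda v\lesssim1.$$
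By (7) and (11), therefore, $|y_i-y_j|\lesssim|u_i-u_j|+\eta$. As $y$ has mean zero, it is bounded.

Now average $y$ over a level of $u$, weighting the edges of the lift by their currents:
$$F(s)=\frac1\Phi\sum_{u_i<s<u_j}A_{ij}\big[(u_j-s)y_i+(s-u_i)y_j\big].$$
By (9), this is a convex combination of values of $y$ at vertices whose $u$-values are within $O(\eta)$ of $s$. The currents entering and leaving each vertex are equal, so $F$ extends to a continuous periodic function. Hence
$$|F(u_i)-y_i|\lesssim\eta. \tag{13}$$

The derivative satisfies $\Phi F'(s)=\sum_{u_i<s<u_j}A_{ij}(y_j-y_i)$. As $s$ passes $u_i$, that vertex changes the sum by $\sum_jA_{ij}(y_j-y_i)=-\lambda D_{ii}y_i$. Thus, exactly,
$$F''=-\Lambda\sum_im_iy_i\,\delta_{u_i}. \tag{14}$$

By (14), $F'$ is bounded. Along a subsequence, $\Lambda$ converges and $F$ converges uniformly. By (13), the right side of (14) converges weakly. Its distribution function converges uniformly, since $y$ is bounded and $m$ has no atoms. So $F'$ converges uniformly too.

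We obtain limits $F_2,F_3$ that solve (12) and are orthonormal and of mean zero in $L^2(m)$. Their eigenvalues satisfy $0<\Lambda_2^*\le\Lambda_3^*\le\Lambda_3^\infty$. Together with (5), this proves the estimate for $\lambda_2$ and $\lambda_3$.

*Step 5: the limit winds once.* By Gronwall's inequality, a solution of (12) is determined by its value and slope at one point. Thus the zeros of $F_k$, $k=2,3$, are simple. Their number is even, and it is positive because $F_k$ has mean zero.

Suppose that $F_k$ had at least four nodal arcs. Its restrictions to three of them span a space on which the Rayleigh quotient is $\Lambda_k^*\le\Lambda_3^\infty$. Some nonzero member of this space is orthogonal to the first two eigenfunctions. It is then a minimizer, hence an eigenfunction. But it vanishes on the fourth arc, contradicting uniqueness. So each $F_k$ has exactly two zeros.

The Wronskian $w=F_2F_3'-F_3F_2'$ satisfies
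$$dw=(\Lambda_2^*-\Lambda_3^*)F_2F_3\,dm.$$
If the eigenvalues agree, $w$ is a nonzero constant.

Otherwise, $F_3$ has a zero inside each nodal arc of $F_2$. If it did not, we could take both functions positive on that arc. Then $w$ would decrease strictly, from a nonpositive value to a nonnegative one, which is impossible. The zeros therefore interlace, and the curve $(F_2,F_3)$ crosses the four half-axes transversally in cyclic order. The sign of $w$ is the same at all four crossings, and $w$ is monotone between them.

In both cases $w$ never vanishes, and the curve winds once around the origin. By the uniform convergence in Step 4, the angle $\Theta(s)$ of the approximating curves is eventually a circle homeomorphism with $|\Theta'|\asymp1$. Their radius is also bounded below. Equations (11) and (13) now give (3) with $h=\Theta\circ U$. ∎

### B. The Chaotic Invariants of the Reduced Series

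Set $G=h\circ g\circ h^{-1}$. The phase has Lyapunov exponent $\chi$ and correlation dimension 1. We compare these with the invariants of $G$ under the law $h_*\mu$.

**Corollary 2.** *In Theorem 1, $|c(i+1)-G(c(i))|\lesssim\eta$ for all $i<N$. The Lyapunov exponent of $G$ is*
$$\chi_\alpha=P(t)-t\chi,$$
*and its correlation dimension $D_c$ is the unique root of*
$$P(-2-tD_c)+D_cP(t)=0.$$
*For $\alpha=3/2$, the map $h$ is bi-Lipschitz, $\chi_\alpha=\chi$ and $D_c=1$. For every other $\alpha$ and nondegenerate $g$, we have $\chi_\alpha>\chi$ and $D_c<1$.*

*Proof.* By (3), $h\circ S^{-1}$ is bi-Lipschitz. By (1), $S\circ g\circ S^{-1}$ is $C^1$, with derivative $e^{P(t)}g'(\theta)^{-t}$ at $S(\theta)$. Hence $G$ is uniformly Lipschitz, which gives the first claim.

Bi-Lipschitz maps preserve the exponential separation rate of nearby orbits. Averaging the logarithm of this derivative therefore gives $\chi_\alpha$. The excess $P(t)-(1+t)\chi$ is the height of $P$ above its tangent at $-1$. For nondegenerate $g$ it vanishes only at $t=-1$, that is, at $\alpha=3/2$.

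For the dimension we use the usual covering argument [19]. Sums over cylinders of order $n$ give
$$\psi(x):=P(-2-tx)+xP(t)=\lim_n\frac1n\log\sum_Z\mu(Z)^2\nu_t(Z)^{-x}.$$
Thus $\psi$ is strictly increasing. We have $\psi(0)<0$, and $\psi(1)\ge2P(-1)=0$ by convexity. The latter inequality is strict unless $t=-1$ or $g$ is degenerate. So the root $D_c$ is unique and has the stated size.

The maximal cylinders with $\nu_t(Z)\le\varrho$ partition $\mathbb T$, and each has $\nu_t(Z)\asymp\varrho$. Up to a constant factor in the radius, the correlation integral at radius $\varrho$ is comparable to $\sum_Z\mu(Z)^2$ over this partition. By (1) and $\psi(D_c)=0$,
$$\mu(Z)^2\nu_t(Z)^{-D_c}\asymp\nu_{-2-tD_c}(Z).$$
Summing shows that the correlation integral is $\asymp\varrho^{D_c}$. ∎

The unnormalized eigenmap thus reports $P(2)-2\chi$ in place of $\chi$. The choice $\alpha=1$, which removes density effects on manifolds, reports the topological entropy $\log d$. These biases do not shrink with more data.

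### C. Detecting Synchrony from the Reduced Series

The map $h$ depends on the weights, and hence on the sensor and the noise. Ranks remove this dependence for every $\alpha$. Represent $c(i)$ in $[0,1)$ and put
$$\hat c(i)=N^{-1}\#\{j:c(j)\le c(i)\},\qquad M(\theta)=\mu([0,\theta]).$$
For two signals, with a tilde marking the second, define
$$\Sigma_N=\max_\pm\Big|\frac1N\sum_i e^{2\pi\mathrm i[\hat c(i)\pm\hat{\tilde c}(i)]}\Big| .$$

**Corollary 3.** *Let $n\to\infty$ and $g_+^{3n}/(N\delta^3)\to0$, with $B$ fixed. Up to a rotation and a reflection, $\hat c(i)-M(\theta_i)\to0$ in $\mathbb T$, uniformly in $i$ and in probability. If two such signals have jointly stationary ergodic phases, then, in probability,*
$$\Sigma_N\to\max_\pm\big|\mathbb E\,e^{2\pi\mathrm i[M(\theta)\pm\tilde M(\tilde\theta)]}\big| . \tag{15}$$
*The limit is 1 exactly when $\tilde\theta=H(\theta)$ almost surely for a homeomorphism $H$. It is 0 for independent phases.*

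*Proof.* The maps $h^{-1}$ are equicontinuous by (3), so $c(i)=h(\theta_i+o(1))$ uniformly. Up to sign and modulo 1, $\hat c(i)$ is the fraction of these perturbed phases lying between $h^{-1}(0)$ and the $i$th one. By ergodicity, the empirical distribution function of the phases converges uniformly to the continuous function $M$. This proves the first claim. The ergodic theorem then gives (15).

The limit is 1 exactly when $M(\theta)\pm\tilde M(\tilde\theta)$ is almost surely constant for one of the signs. This defines a homeomorphism $H$. Conversely, any such $H$ carries $\mu$ to $\tilde\mu$, so $\tilde M\circ H=\pm M+\text{const}$. Finally, $M(\theta)$ is uniform on $\mathbb T$, so independence gives 0. ∎

## II. APPLICATION TO NOISY CHAOTIC OSCILLATORS

### A. Single Cycles on the Solenoid: A Hidden Delay

Each cycle is now a vector $x_i\in\mathbb R^p$, measured in the root-mean-square norm. For standardized cycles, $\|x_i-x_j\|^2=2(1-\rho_{ij})$, where $\rho_{ij}$ is the correlation coefficient used in [1]. A distance threshold is then a correlation threshold. If $\varepsilon\le1$, the edges retained below may also be weighted by $\rho_{ij}$, at the cost of enlarging $B$.

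Consider the Smale–Williams solenoid
$$\theta_{i+1}=g(\theta_i),\qquad z_{i+1}=\beta z_i+e^{2\pi\mathrm i\theta_i},$$
in its natural stationary state, so that $z_i=\sum_{k\ge1}\beta^{k-1}e^{2\pi\mathrm i\theta_{i-k}}$. We observe
$$x_i=\Gamma(\theta_i,z_i)+\xi_i.$$
The unknown waveform map $\Gamma$ is $L$-bi-Lipschitz on $\mathbb T\times\{|z|\le2\}$ for the distance $|\theta-\theta'|+|z-z'|$, with $L\ge1$. Let $W_{ij}=1$ if $\|x_i-x_j\|\le\varepsilon$, and $W_{ij}=0$ otherwise.

**Theorem 4.** *Put $C_1=20Lg_+$. Suppose that*
$$0<\beta\le C_1^{-2},\qquad C_1\beta^n\le\varepsilon\le\beta^{n-1}/C_1,\qquad\|\xi_i\|\le\varepsilon/8.$$
*Then $W$ is $(n,\varepsilon)$-local for the delayed phases $\theta_{i-n}$, with $B=36L$. Hence, for $n\ge n_0$ and with the probability in Theorem 1,*
$$c(i)=h(\theta_{i-n})+O(\eta),\qquad\lambda_2\asymp\varepsilon^{\,2+[P(t)+P(-t)]/\log(1/\beta)} .$$

*Proof.* Suppose that $b:=|\theta_{i-n}-\theta_{j-n}|_n\le\varepsilon/(36L)$. Then $|\theta_{i-k}-\theta_{j-k}|\le b$ for $0\le k\le n$. The series for $z$ gives $|z_i-z_j|\le8b+3\beta^n$. Therefore
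$$\|x_i-x_j\|\le L(9b+3\beta^n)+\varepsilon/4\le\varepsilon.$$

Conversely, suppose that $\|x_i-x_j\|\le\varepsilon$. The two states are then within $b:=2L\varepsilon\le1/2$. Pull the shortest arc from $\theta_i$ to $\theta_j$ back along the past of $\theta_i$. Suppose that its other endpoint first differs from $\theta_{j-k}$ at some depth $k\le n$.

At that depth the two phases lie on different inverse branches. Any arc joining them has an image of length at least $1-b$, so $|\theta_{i-k}-\theta_{j-k}|\ge1/(2g_+)$. The $k$th term of $z_i-z_j$ therefore has modulus at least $2\beta^{k-1}/g_+$. The later terms total at most $\beta^{k-1}/g_+$, and the earlier ones at most $8b$. Thus
$$b\ge|z_i-z_j|\ge\beta^{n-1}/g_+-8b.$$
This gives $\beta^{n-1}\le18Lg_+\varepsilon$, a contradiction. So the arc follows both pasts for $n$ steps, and $|\theta_{i-n}-\theta_{j-n}|_n\le2L\varepsilon$.

The conclusions follow from Theorem 1 with $\delta=\varepsilon$ and $n=\log\varepsilon/\log\beta+O(1)$. ∎

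The eigenmap discards the contracting direction, although the attractor has a fixed thickness. Its spectral gap is smaller, by a power of $\varepsilon$, than the $\varepsilon^2$ familiar from manifolds. It also reports the phase of a cycle that occurred about $\log\varepsilon/\log\beta$ steps earlier.

This delay matters for synchrony. Analyze two identical signals at bandwidths whose delays differ by a fixed $k\ge1$. The limit (15) is then taken with $\tilde\theta=g^k(\theta)$, and by (2) it is $O(\kappa^k)$. For $g(\theta)=d\theta$ it is exactly zero.

### B. Runs of Cycles: Dynamics and Synchrony at Fixed Noise

Theorem 4 needs a constant contraction rate and noise smaller than a shrinking bandwidth. Both requirements, and the delay, disappear if we fix the bandwidth and compare runs of consecutive cycles. Matching long runs is the device by which Lalley [20] removes bounded i.i.d. noise from hyperbolic orbits. Here the bounded errors may be arbitrary.

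Let
$$x_i=\Gamma(\theta_i)+\xi_i+\sigma\epsilon_i,\qquad\|\xi_i\|\le\zeta .$$
The waveform $\Gamma:\mathbb T\to\mathbb R^p$ need only be continuous. The term $\xi_i$ collects the transverse thickness of the attractor, segmentation errors and bounded noise. The $\epsilon_i$ are independent standard Gaussian vectors, independent of everything else, and $\sigma$ is known. We assume that
$$4\zeta<s_\Gamma:=\min\{\|\Gamma(\theta)-\Gamma(\theta')\|:|\theta-\theta'|\ge1/(2g_+)\}.$$
If $p$ grows, $s_\Gamma-4\zeta$ is taken to stay bounded below. The size and modulus of continuity of $\Gamma$ are taken to be uniform in $p$.

Fix $\varepsilon\in(2\zeta,s_\Gamma-2\zeta)$. From $N+n$ cycles, set $W_{ij}=1$ if
$$\|x_{i+k}-x_{j+k}\|^2\le\varepsilon^2+2\sigma^2\quad\text{for all }k=0,\dots,n,$$
and $W_{ij}=0$ otherwise. The shift $2\sigma^2$ compensates for the familiar effect of white noise on high-dimensional distances [21].

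**Theorem 5.** *Take $\alpha=3/2$ and $n=\lfloor\log N/(4\log g_+)\rfloor$. Suppose that $\sigma=0$, or that $p\ge C(1+\sigma^4)\log N$ for a sufficiently large $C$. For large $N$, with probability $1-O(N^{-1/4})$, there is a uniformly bi-Lipschitz homeomorphism $h$ with*
$$\max_i|c(i)-h(\theta_i)|\lesssim N^{-\tau},\qquad\tau=\frac{\log\min g'}{4\log g_+}.$$
*The reconstructed return map $h\circ g\circ h^{-1}$ has Lyapunov exponent $\chi$ and correlation dimension 1. Corollary 3 holds with no delay.*

*Proof.* For $i\ne j$, put $a_{ij}=\Gamma(\theta_i)+\xi_i-\Gamma(\theta_j)-\xi_j$. Conditionally on these vectors,
$$\|x_i-x_j\|^2-2\sigma^2-\|a_{ij}\|^2$$
is the sum of a centered Gaussian of variance $8\sigma^2\|a_{ij}\|^2/p$ and a variable $2\sigma^2(Y/p-1)$, where $Y$ is chi-square with $p$ degrees of freedom. Standard tail bounds and a union bound make this sum smaller in modulus than any prescribed constant, for all pairs, with probability $1-O(1/N)$.

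Choose that constant small enough. Since $\varepsilon>2\zeta$ and $\Gamma$ is uniformly continuous, there is a fixed $b>0$ such that two cycles pass the threshold whenever their phases are within $b$. Since $\varepsilon<s_\Gamma-2\zeta$, two cycles can pass only if their phases are within $1/(2g_+)$.

If $|\theta_i-\theta_j|_n\le b$, expansion shows that the phases are within $b$ at all times $0,\dots,n$. Hence $W_{ij}=1$.

Conversely, let $W_{ij}=1$ and follow the shortest arc from $\theta_i$ to $\theta_j$ forward. An arc of length at most $1/(2g_+)$ has an image of length at most $1/2$. That image is again a shortest arc, so the next threshold test bounds its length by $1/(2g_+)$. By induction, $|\theta_i-\theta_j|_n\le1/(2g_+)$.

Thus $W$ is $(n,1)$-local with $B=\max(1,1/b)$. For $\alpha=3/2$, the measure $\nu_t$ is Lebesgue measure and $\eta\le(\min g')^{-n}\lesssim N^{-\tau}$. Also $g_+^{3n}/N\le N^{-1/4}$. Theorem 1 and Corollaries 2 and 3 complete the proof. ∎

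The error vanishes while the noise and the thickness of the attractor stay fixed. A Poincaré point, read from a single cycle, retains both however long the record is.

Because only continuity of $\Gamma$ is used, the theorem also covers a response whose phase is a nowhere differentiable homeomorphic image of the driver's phase. We simply absorb that homeomorphism into $\Gamma$. If both signals meet the noise condition, then $\Sigma_N\to1$, with no attenuation by noise.

## III. CONCLUSION

For oscillators with an expanding circular phase, we have determined what a Laplacian eigenmap of the cycles recovers. It gives a conjugate return map in a coordinate fixed, up to bi-Lipschitz equivalence, by the Gibbs measure $\nu_{2-2\alpha}$. The standard normalizations typically distort the chaotic invariants, and a small bandwidth introduces a delay. Runs of cycles with $\alpha=3/2$ avoid both effects and converge polynomially at fixed measurement noise.

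The results concern thresholded graphs, rather than the complete and nearest-neighbor graphs of [1]. They do not cover dynamical noise or folded attractors such as that of Rössler. The constants in Theorem 1 come partly from compactness, and we do not claim that the exponent $\tau$ is optimal.
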